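\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\m}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The price of confidence in robust risk minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust risk minimizers are designed so that the complexity of the problem and the confidence level enter their error additively. Such bounds have been proved for particular problems, mostly through uniform convergence, while the classical general method multiplies the sample size by $\log(1/\delta)$. We show that additivity requires no structure of the loss or of the parameter set. Any estimator that is accurate with constant probability, for all distributions or over a moment class, can be converted into one that has the same accuracy up to a constant factor and a one-dimensional deviation term, with exponentially high probability and in the presence of heavy tails and contamination. For bounded losses, this shows that minimax quantiles are governed by the constant-confidence rate and by two-point testing. If the estimator is accurate only for bounded reweightings of the true distribution, the optimal multiplicative price is $\sqrt{\log(1/\delta)}$.
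\end{abstract}

\section{Introduction.}

A central discovery of robust learning theory is that heavy tails need not affect the trade-off between accuracy and confidence. For a growing list of problems, suitable estimators have an error that is the sum of two terms: the error achievable with constant probability, and the cost of estimating a single real number at the required confidence level. This paper explains why the phenomenon keeps recurring. We show that it is a property of risk minimization itself.

Let $X\in S$ be a random variable with distribution $P$, let $\Theta$ be an arbitrary set, and let $\ell:\Theta\times S\to\mathbb R$ be a loss function. The risk and the excess risk under a distribution $Q$ are
\[
L_Q(\theta)=\E_Q\,\ell(\theta,X),\qquad \m E_Q(\theta)=L_Q(\theta)-\inf_{\theta'\in\Theta}L_Q(\theta').
\]
The goal is to find $\wh\theta\in\Theta$ such that $\m E_P(\wh\theta)$ is small with probability at least $1-e^{-s}$. The data $X_1,\ldots,X_N$ are i.i.d. with a distribution $\wt P$ whose total variation distance from $P$ is at most $\kappa$. This covers clean data ($\kappa=0$) and Huber's contamination model. Adversaries who inspect the sample are not considered.

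Suppose that some estimator $\m A$ reaches excess risk $\eps$ with constant probability from $n$ observations. The classical way to raise the confidence is to run $\m A$ on about $s$ disjoint subsamples and aggregate the results \cite{NY,HKLW,SSSS,Min15,HS,Mehta,DDXZ}. It applies very generally, but needs $N\asymp ns$. The methods in which $n$ and $s$ are added exploit the problem at hand. They include the mean estimator of \cite{LM19}, median of means tournaments \cite{LM20}, and min-max estimators \cite{AC,LL,MM}, all of which rest on uniform bounds for empirical processes. For smooth parametric problems, Minsker \cite{Min20} proved that min-max estimators can also be asymptotically efficient. However, many problems are learnable although uniform convergence fails \cite{SSSS}, and even for convex optimization sharp confidence bounds are a subject of recent work \cite{Das,Zhang}. Minimax quantiles have likewise been determined one problem at a time \cite{MVS}.

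The closest general results start from a stronger premise. Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZ} showed, for bounded losses in the realizable case, that a leave-one-out bound valid for every sample yields an additive confidence bound. Dughmi, Kalayci and York \cite{DKY} extended this to the agnostic case. They asked whether agnostic guarantees for i.i.d. data imply leave-one-out guarantees of the same strength; the general reduction discussed there multiplies the sample size by $1/\eps$. We need only a guarantee for i.i.d. data, with constant probability, and we allow unbounded losses.

Our estimator is defined as follows. Set $M=\lfloor N/2\rfloor$, $K=s+\kappa N+4$ and $B=\lceil e^{3K}\rceil$.
\begin{enumerate}
\item Discard each of $X_1,\ldots,X_M$ independently with probability $1/2$.
\item Give the remaining observations independent multiplicities $T_i$, where $\p(T_i=j)=2^{-j-1}$ for $j\ge0$. Shuffle the resulting list and apply $\m A$ to its first $n$ entries (if the list is shorter, return a fixed point of $\Theta$). Repeat this step independently $B$ times to obtain a set of \emph{candidates} $\wh\Theta$.
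\item Let $k$ be the smallest odd integer with $k\ge120K$. Choose disjoint sets $G_1,\ldots,G_k\subset\{M+1,\ldots,2M\}$ of size $\lfloor M/k\rfloor$, and let $\bar L_j(\theta)$ be the average of $\ell(\theta,X_i)$ over $i\in G_j$. Put
\begin{equation}\label{eq:est}
\wh L(\theta,\theta')=\mathop{\mathrm{median}}_{j\le k}\big(\bar L_j(\theta)-\bar L_j(\theta')\big),\qquad
\wh\theta\in\mathop{\mathrm{argmin}}_{\theta\in\wh\Theta}\ \max_{\theta'\in\wh\Theta}\wh L(\theta,\theta').
\end{equation}
\end{enumerate}
The ingredients are familiar. Step 3 is the min-max estimator of \cite{LL}, which was used to select among estimators trained on subsamples in \cite{KLL}. Repeated subsampling to avoid outliers goes back to \cite{FB}, and bagging is known to be optimal for realizable classification \cite{Larsen}. What is new, to our knowledge, is that $\wh\Theta$ contains a good candidate with probability $1-e^{-s}$ already when $N\asymp n+s$, even though all the runs of $\m A$ draw on essentially the same $O(n)$ observations.

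\subsection{Notation.}

The letters $c,C,C_1,\ldots$ stand for positive absolute constants; $c$ and $C$ may change from line to line. We fix $\delta_0=10^{-3}$. We write $Qg=\int g\,dQ$, $L=L_P$, and
\[
\sigma^2(\theta,\theta')=\var_P\big(\ell(\theta,X)-\ell(\theta',X)\big).
\]
The relation $Q\le aP$ means that $Q$ has density at most $a$ with respect to $P$. Estimators take values in $\Theta$ and may be randomized. We consider only distributions under which every $\ell(\theta,\cdot)$ is integrable, and we assume that infima over $\Theta$ are measurable, as is the case for countable $\Theta$.

\section{Statements of the main results.}

We make two assumptions. The first says that the problem can be solved with constant probability over some class $\m P$ of distributions.

\begin{assumption}\label{ass:1}
For every $Q\in\m P$, the estimator $\m A$ applied to $n$ i.i.d. observations from $Q$ satisfies $\m E_Q(\m A)\le\eps$ with probability at least $1-\delta_0$.
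\end{assumption}

Excess risk is nonnegative, so any bound in expectation gives such a guarantee by Markov's inequality. The estimator \eqref{eq:est} uses neither $\eps$ nor $\m P$, and both may be chosen depending on $P$.

The second assumption says that $\m P$ contains the Bayesian bootstrap distributions \cite{Rubin} of samples from $P$. Let $Z_1,\ldots,Z_{8N}$ be i.i.d. with distribution $P$, let $W_1,W_2,\ldots$ be independent standard exponential variables, and put
$Q_I=\sum_{i\in I}W_i\delta_{Z_i}\big/\sum_{i\in I}W_i$.

\begin{assumption}\label{ass:2}
With probability at least $3/4$, the points $Z_1,\ldots,Z_{8N}$ are such that $\p_W(Q_I\in\m P)\ge1-\delta_0$ for each $I\subseteq\{1,\ldots,8N\}$ with $|I|\ge N/10$.
\end{assumption}

This holds in the two standard settings.
\begin{enumerate}
\item[(a)] \emph{Distribution-free learning}, agnostic or realizable: $\m P$ contains all finitely supported distributions on some set of full $P$-measure.
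\item[(b)] \emph{Moment conditions}: $P\m V\le v$ for some function $\m V\ge0$, and $\m P=\{Q:Q\m V\le Cv\}$. The verification is given in appendix \ref{sec:moment}.
\end{enumerate}

The price of confidence will be measured by the modulus
\begin{equation}\label{eq:omega}
\omega_P(\eta)=\inf_{\theta\in\Theta}\ \sup_{\theta'\in\Theta}\Big(L(\theta)-L(\theta')+\sqrt\eta\,\sigma(\theta,\theta')\Big).
\end{equation}
It involves only means and variances of real random variables, and no measure of the size of $\Theta$. If $\sigma(\theta,\theta')\le\sigma$ for all pairs, then $\omega_P(\eta)\le\sigma\sqrt\eta$. Under the Bernstein condition $\sigma^2(\theta,\theta_0)\le\beta\,\m E_P(\theta)$, where $\theta_0$ minimizes $L$, we have $\omega_P(\eta)\le\beta\eta/4$.

\begin{theorem}\label{th:main}
Let assumptions \ref{ass:1} and \ref{ass:2} hold, let $s\ge1$, and suppose that $n+s+\kappa N\le cN$. Then, with probability at least $1-e^{-s}$, the estimator \eqref{eq:est} satisfies
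\[
\m E_P(\wh\theta)\le C\eps+C\,\omega_P\Big(C\Big(\frac sN+\kappa\Big)\Big).
\]
\end{theorem}

This is the main result of the paper. It assumes no convexity, smoothness, boundedness or entropy condition. We illustrate it with $n\asymp N$.

\emph{Heavy-tailed losses.} Suppose that $|\ell(\theta,x)-\ell(\theta',x)|^2\le\m V(x)$ for all $\theta,\theta'$, and that $P\m V\le\sigma^2$. Let $\eps$ be any accuracy attainable with probability $1-\delta_0$ over $\{Q:Q\m V\le C\sigma^2\}$. Then $\m E_P(\wh\theta)\le C(\eps+\sigma\sqrt{s/N}+\sigma\sqrt\kappa)$. The place usually taken by a Rademacher complexity is thus taken by the minimax rate itself.

\emph{The mean.} Let $X$ have mean $\mu$ and covariance $\Sigma$. Take $\ell(\theta,x)=\|\theta-x\|^2$ and $\m V(x)=\|x-\mu\|^2$, and let $\m A$ be the sample mean. The Bernstein condition holds with $\beta=4\|\Sigma\|$. Hence
\[
\|\wh\theta-\mu\|^2\le C\big(\mathrm{tr}\,\Sigma/N+\|\Sigma\|(s/N+\kappa)\big),
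\]
and the sub-Gaussian bound of \cite{LM19} follows from Chebyshev's inequality for the sample mean.

\emph{Stable algorithms.} If $\m A$ is $\gamma$-uniformly stable and minimizes the empirical risk up to $\gamma$, its expected excess risk is at most $2\gamma$ for every $Q$. For $\kappa=0$ and under the Bernstein condition, $\wh\theta$ achieves $C(\gamma+\beta s/N)$. The bound of \cite{KZ} for $\m A$ itself requires a bounded loss and contains the term $\gamma s\log N$.

\emph{Exp-concave losses.} For smooth bounded exp-concave losses on a compact convex subset of $\mathbb R^d$, the expected excess risk $O(d/n)$ is attainable \cite{KL}, and the Bernstein condition holds \cite{Mehta}. For $\kappa=0$ we obtain $O((d+s)/N)$. The bounds of \cite{Mehta} are of order $ds/N$ and $(d\log N+s)/N$; the additive rate was proved for losses of linear predictors in \cite{PZ}.

\medskip
For bounded losses, both terms of Theorem \ref{th:main} are necessary. Let $\m R(N,\delta)$ be the infimum of all $\eps$ for which some estimator based on $N$ clean observations satisfies $\p(\m E_P>\eps)\le\delta$ for every $P$. Let $N(\eps,\delta)$ be the least $N$ for which such an estimator exists, and put $\bar\omega=\sup_P\omega_P$.

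\begin{theorem}\label{th:minimax}
Let $0\le\ell\le1$. For $\log(1/\delta_0)\le s\le cN$,
\[
\max\Big\{\m R(N,\delta_0),\ \frac12\bar\omega\Big(\frac s{8N}\Big)-\frac s{8N}\Big\}
\le\m R(N,e^{-s})\le
C\Big(\m R(\lfloor cN\rfloor,\delta_0)+\bar\omega\Big(\frac{Cs}N\Big)\Big).
\]
Moreover, for all $0<\eps\le1$ and $0<\delta\le1/3$,
\begin{equation}\label{eq:sc}
N(C\eps,\delta)\le C\Big(N(\eps,1/3)+\frac{\log(1/\delta)}{\eps^2}\Big).
\end{equation}
\end{theorem}

The two sides agree up to constant factors in the accuracy and the sample size, and a term of order $s/N$. The lower bound involving $\bar\omega$ comes from testing two distributions, as for the moduli of \cite{DL}. In the classical version of \eqref{eq:sc}, the term $N(\eps,1/3)$ is multiplied by $\log(1/\delta)$.

Assumption \ref{ass:2} asks $\m A$ to work for discrete distributions, and one may wonder whether distributions with a bounded density relative to $P$ would suffice. They do not. In that case the factor $s$ of the classical method can be reduced to $\sqrt s$, and no further.

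\begin{theorem}\label{th:sqrt}
Let $\kappa=0$.
\begin{enumerate}
\item[(i)] Suppose that $\p(\m E_Q(\m A)\le\eps)\ge1/2$ for every distribution $Q\le8P$. Replace $T_i$ by $\min(T_i,1)$ in the definition of $\wh\theta$. If $s\ge1$ and $N\ge C(n\sqrt s+s)$, then the conclusion of Theorem \ref{th:main} holds.
\item[(ii)] For every integer $m\ge20$ there are a $\{0,1\}$-valued loss and a family of distributions $P$ with $\omega_P(\eta)\le\eta/4$ that have the following properties. Assumption \ref{ass:1} holds with $\eps=0$ and $n=\lceil5\sqrt m\,\rceil$ for the class of all $Q$ such that $Q\le8P$ for some $P$ in the family. Yet every estimator based on $N\le m/2$ observations satisfies $\p(\m E_P\ge1/4)\ge\frac12e^{-N^2/m}$ for some $P$ in the family.
\end{enumerate}
\end{theorem}

The example in (ii) relies on collisions, which produce the same factor $\sqrt s$ in uniformity testing \cite{DGPP}.

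\subsection{Computational aspects.}

The estimator accesses the problem only by running $\m A$ and evaluating the loss. For $\kappa=0$ and confidence $1-\delta$, the number of runs is polynomial in $1/\delta$. In general it is exponential in $s+\kappa N$, so Theorem \ref{th:main} is primarily a statistical statement. For bounded losses, $O(s)$ runs suffice, as in the classical method.

\begin{proposition}\label{prop:fast}
In the setting of Theorem \ref{th:main}, let $0\le\ell\le1$. In place of assumption \ref{ass:2}, suppose that $\m P$ contains all finitely supported distributions on a set of full $\wt P$-measure. Then the conclusion holds with $B=\lceil10(s+4)\rceil$, after $C(s/N+\kappa)$ is added to the bound.
\end{proposition}

In particular, \eqref{eq:sc} is attained by a reduction that preserves polynomial running time. We have made no attempt to optimize the constants.

\section{Proofs.}

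The main task is to show that the first half of the sample rarely makes good candidates scarce. We tilt its distribution towards the samples for which they are scarce, in the spirit of Marton's approach to concentration \cite{Marton}. The tilted observations are dependent, so assumption \ref{ass:1} does not apply to them directly. Lemma \ref{lem:holdout} removes this obstacle: for a \emph{fixed} sample, a candidate performs well on the observations that received multiplicity zero. The tilt is mild enough for these observations to remain representative of $P$. Good candidates are therefore common even under the tilt, which bounds the probability of scarcity.

\subsection{Technical tools.}

We use three standard facts.

\begin{fact}[{\cite[Section 5]{LV}}]\label{f:lc}
Let $\xi$ be a linear combination of independent gamma variables with shape parameters at least $1$. Then $\xi$ is log-concave. Consequently, $\p(\xi\ge\E\xi)\ge1/e$ and $\p(\xi\le\E\xi)\ge1/e$. If $\xi$ is not constant, its density is at most $\var^{-1/2}(\xi)$.
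\end{fact}

\begin{fact}[\cite{BL}]\label{f:poinc}
If $W$ has independent standard exponential coordinates and $h$ is $R$-Lipschitz for the Euclidean norm, then $\var\,h(W)\le4R^2$.
\end{fact}

\begin{fact}[Strassen's theorem; {\cite[Section 3.A]{SS}}]\label{f:strassen}
Let $\xi,\xi'$ be integrable random variables with equal means. Suppose that for every $x\in(0,1)$, the integral of the quantile function over $[1-x,1]$ is no larger for $\xi$ than for $\xi'$. Then there is a coupling with $\E[\xi'\mid\xi]=\xi$.
\end{fact}

Adjoin to $S$ a symbol $*$ that represents a discarded observation. Put $P_*=\frac12(P+\delta_*)$ and $\Pi=P_*^{\otimes M}$. For $y\in(S\cup\{*\})^M$, let $y^{(i)}$ denote $y$ with its $i$-th entry replaced by $*$.

\begin{lemma}\label{lem:tilt}
Let $F:(S\cup\{*\})^M\to[0,1]$ be symmetric, and suppose that $F(y)\ge F(y^{(i)})/2$ for all $y$ and $i$. There is an exchangeable distribution $\nu$ such that
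\begin{enumerate}
\item[(i)] $\nu\le e^K\Pi$;
\item[(ii)] under $\nu$, the conditional law of any coordinate given any set of other coordinates is at most $4P_*$;
\item[(iii)] $\Pi(F\le e^{-K})\cdot\nu F\le e^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=1/\max(F,e^{-K})$ and $d\nu=H\,d\Pi/\Pi H$. Since $1\le H\le e^K$, (i) holds. We have $H(y)\le2H(y^{(i)})$, and the integral of $H$ over the $i$-th coordinate is at least $H(y^{(i)})/2$. The conditional density of that coordinate given all others is therefore at most $4$, and (ii) follows by averaging. Finally, $\nu F\le1/\Pi H$ and $\Pi(F\le e^{-K})\le e^{-K}\,\Pi H$.
\end{proof}

The next lemma is the key technical result. Let $W_1,\ldots,W_m$ be independent standard exponential variables and, given $W$, let $T_1,\ldots,T_m$ be independent Poisson variables with means $W_1,\ldots,W_m$. Unconditionally, $\p(T_i=j)=2^{-j-1}$, which explains our choice of multiplicities.

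\begin{lemma}\label{lem:holdout}
Let $\m U\subseteq\mathbb R^m$, and let $U$ be a random element of $\m U$ that is conditionally independent of $W$ given $T$. Suppose that for some $a\ge0$,
\[
\p\Big(\ip WU>\inf_{u\in\m U}\ip Wu+a\Big)\le0.01.
\]
Then for every $u^*\in\m U$,
\[
\p\Big(\sum_{i:\,T_i=0}(U_i-u_i^*)\le Ca\Big)\ge\frac14.
\]
\end{lemma}

Here $\m U$ will be the set of loss vectors on a fixed sample. The weighted loss $\ip WU$ includes the points that the estimator has seen, so it could conceivably be small only because of overfitting. The lemma rules this out. If fitting the seen points were profitable, a competitor who knows $W$ could fit heavier points and profit more, contradicting near-optimality. The proof is given in section \ref{sec:holdout}.

\subsection{Proof of Theorem \ref{th:main}.}

Let $\eta=C_1K/M$, where $C_1$ is a sufficiently large constant, and note that $\eta\le C(s/N+\kappa)$. Fix $\theta_0\in\Theta$ and put
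\[
\Delta(\theta)=L(\theta)-L(\theta_0),\qquad \omega=\sup_\theta\big(\sqrt\eta\,\sigma(\theta,\theta_0)-\Delta(\theta)\big)\ge0.
\]
The estimator does not depend on $\theta_0$. It therefore suffices to prove the bound $C(\eps+\omega)$ when $\omega<\infty$, and then let $\omega$ decrease to $\omega_P(\eta)$. For every $\theta$,
\begin{equation}\label{eq:basic}
\sqrt\eta\,\sigma(\theta,\theta_0)\le\Delta(\theta)+\omega,\qquad \Delta(\theta)\ge-\omega,\qquad \m E_P(\theta)\le\Delta(\theta)+\omega.
\end{equation}
Call $\theta$ \emph{good} if $\Delta(\theta)\le\rho:=C_2\eps+\omega$, with $C_2$ sufficiently large.

Let $Y\in(S\cup\{*\})^M$ be the first half of the sample after discarding. A candidate is a function $\vartheta=\vartheta(Y,T,\zeta)$, where $T=(T_1,\ldots,T_M)$ and $\zeta$ is the randomness of the shuffle and of $\m A$. It does not depend on the entries $Y_i$ with $T_i=0$. Define
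\[
F(y)=\p\big(\vartheta(y,T,\zeta)\text{ is good}\big).
\]
This function is symmetric. Since $\p(T_i=0)=1/2$, it satisfies $F(y)\ge F(y^{(i)})/2$. Let $\nu$ be the distribution given by Lemma \ref{lem:tilt}. In the first two steps we prove that
\begin{equation}\label{eq:goal}
\nu F\ge1/12.
\end{equation}
In these steps $Y$ has distribution $\nu$ and is independent of $(T,\zeta)$. Set $I=\{i:Y_i\ne*\}$ and $J=\{i:T_i=0\}$. Under $\Pi$, each of the events
\begin{equation}\label{eq:sizes}
|I|<M/4,\qquad |I\cap J|<M/8
\end{equation}
has probability at most $e^{-M/32}$, by Hoeffding's inequality. By Lemma \ref{lem:tilt}(i), each has probability at most $0.01$ under $\nu$, provided that $c$ is small.

\medskip\noindent\emph{Step 1: the loss on the unused observations.}
Call $y$ \emph{admissible} if it has at least $N/10$ entries in $S$ and their Bayesian bootstrap distribution belongs to $\m P$ with probability at least $1-\delta_0$.

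By Lemma \ref{lem:tilt}(ii), the coordinates of $Y$ can be generated one after another by rejection sampling from $P_*$, each proposal being accepted with probability $1/4$. Let the $j$-th proposal be $Z_j$ or $*$ according to a fair coin, where $Z_1,Z_2,\ldots$ are i.i.d. with distribution $P$. The expected number of proposals is $4M$, so at most $16M\le8N$ are used with probability at least $3/4$. In that case $(Y_i)_{i\in I}$ is a subsequence of $Z_1,\ldots,Z_{8N}$. By assumption \ref{ass:2} and \eqref{eq:sizes}, $Y$ is admissible with probability at least $0.49$.

Fix an admissible $y$, and let $m=|I|$. Generate $(T_i)_{i\in I}$ from exponential weights $(W_i)_{i\in I}$ as in Lemma \ref{lem:holdout}, and let $Q=\sum_IW_i\delta_{y_i}/\sum_IW_i$. Given $W$, the shuffled list is an i.i.d. sequence from $Q$ stopped at an independent Poisson time. Put
\[
\m U=\{(\ell(\theta,y_i))_{i\in I}:\theta\in\Theta\},\qquad U=(\ell(\vartheta,y_i))_{i\in I}.
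\]
Then
\[
\ip WU-\inf_{u\in\m U}\ip Wu=\m E_Q(\vartheta)\sum_{i\in I}W_i.
\]
This quantity is at most $2m\eps$ unless $Q\notin\m P$, or $\m A$ fails, or $\sum_IW_i>2m$, or $\sum_IT_i<n$. We have $n\le m/2$, $\E T_i=1$ and $\var\,T_i=2$. The four exceptions therefore have total probability at most $2\delta_0+9/m\le0.01$, and Lemma \ref{lem:holdout} applies. Averaging over $Y$, we find that with probability at least $0.49/4>0.12$,
\begin{equation}\label{eq:hold}
\sum_{i\in I\cap J}\big(\ell(\vartheta,Y_i)-\ell(\theta_0,Y_i)\big)\le CM\eps.
\end{equation}

\medskip\noindent\emph{Step 2: passing to the risk.}
Write $\sigma=\sigma(\vartheta,\theta_0)$, and define
\begin{equation}\label{eq:g}
g(x)=\ell(\vartheta,x)-\ell(\theta_0,x)-\Delta(\vartheta)\quad(x\in S),\qquad g(*)=0.
\end{equation}
Then $P_*g=0$ and $P_*g^2\le\sigma^2$. The left side of \eqref{eq:hold} equals $|I\cap J|\,\Delta(\vartheta)+\sum_{i\in J}g(Y_i)$. We claim that with probability at least $0.98$,
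\begin{equation}\label{eq:dev}
\sum_{i\in J}g(Y_i)\ge-C\sigma\sqrt{MK}.
\end{equation}
Condition on $T$, $\zeta$ and $(Y_i)_{i\notin J}$, which determines $g$. If $\sigma=0$, the sum vanishes almost surely. Otherwise let $b=\sigma\sqrt{M/K}$, $g_1=g\,1\{|g|\le b\}$ and $g_2=g-g_1$, so that
\[
|P_*g_1|\le P_*|g_2|\le\sigma^2/b=\sigma\sqrt{K/M}.
\]
Under $\Pi$, the variables $(Y_i)_{i\in J}$ are conditionally i.i.d. Bernstein's inequality gives $\sum_Jg_1(Y_i)\ge-C\sigma\sqrt{MK}$ outside an event of probability $0.01e^{-K}$. After removing the conditioning, Lemma \ref{lem:tilt}(i) shows that this event has probability at most $0.01$ under $\nu$. Next, by Lemma \ref{lem:tilt}(ii), the conditional expectation of $\sum_J|g_2(Y_i)|$ under $\nu$ is at most $4\sigma\sqrt{MK}$. Markov's inequality completes the proof of \eqref{eq:dev}.

Combining \eqref{eq:sizes}, \eqref{eq:hold} and \eqref{eq:dev}, we obtain that with probability at least $0.09$,
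\[
\Delta(\vartheta)\le C\eps+C\sigma\sqrt{K/M}\le C\eps+\tfrac12\big(\Delta(\vartheta)+\omega\big).
\]
The second inequality follows from \eqref{eq:basic} and the choice of $C_1$. On this event $\vartheta$ is good, which proves \eqref{eq:goal}. By Lemma \ref{lem:tilt}(iii),
\begin{equation}\label{eq:scarce}
\Pi(F\le e^{-K})\le12e^{-K}.
\end{equation}

\medskip\noindent\emph{Step 3: a good candidate exists.}
We return to the actual data. By maximal coupling, there are i.i.d. pairs $(X_i,X_i^\circ)$ such that $X_i^\circ$ has distribution $P$ and $\p(X_i\ne X_i^\circ)\le\kappa$. Call $X_i$ an outlier if $X_i\ne X_i^\circ$. The number $\m O$ of outliers among $M$ given observations satisfies $\E e^{\m O}\le e^{2\kappa M}$, and hence
\begin{equation}\label{eq:out}
\p(\m O>K)\le e^{-s-4}.
\end{equation}
Let $Y^\circ$ be $Y$ with the outliers replaced by $*$. Its coordinates are independent, and each has law at most $(1+\kappa)P_*$. By \eqref{eq:scarce},
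\[
\p\big(F(Y^\circ)\le e^{-K}\big)\le12e^{\kappa M-K}\le12e^{-s-4}.
\]
Since $F(Y)\ge2^{-\m O}F(Y^\circ)$, we have $F(Y)\ge e^{-2K}$ outside an event of probability $13e^{-s-4}$. Given such a $Y$, all $B$ candidates fail to be good with probability at most $\exp(-e^K)\le e^{-s-4}$. Thus $\wh\Theta$ contains a good point $\theta_1$ with probability at least $1-14e^{-s-4}$.

\medskip\noindent\emph{Step 4: selection.}
The second half of the sample is independent of $\wh\Theta$. Fix $\theta,\theta'\in\wh\Theta$, and compute the block averages from the $X_i^\circ$. By Chebyshev's inequality, $\bar L_j(\theta)-\bar L_j(\theta')$ deviates from its mean by more than $4\sigma(\theta,\theta')\sqrt{2k/M}$ with probability at most $1/16$. By Hoeffding's inequality, more than $k/4$ blocks do so with probability at most $e^{-k/15}$. The union over all pairs has probability at most $B^2e^{-8K}\le e^{-s-4}$. By \eqref{eq:out}, outside another event of probability $e^{-s-4}$, the outliers affect at most $K<k/4$ blocks. Hence, for all $\theta,\theta'\in\wh\Theta$,
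\[
\big|\wh L(\theta,\theta')-\Delta(\theta)+\Delta(\theta')\big|\le\tfrac12\sqrt\eta\,\sigma(\theta,\theta')\le\tfrac12\big(\Delta(\theta)+\Delta(\theta')\big)+\omega,
\]
where we used \eqref{eq:basic} and the triangle inequality for $\sigma$. It follows that
\[
\tfrac12\Delta(\wh\theta)-\tfrac32\rho-\omega\le\wh L(\wh\theta,\theta_1)\le\max_{\theta'\in\wh\Theta}\wh L(\theta_1,\theta')\le\tfrac32(\rho+\omega).
\]
Therefore $\m E_P(\wh\theta)\le6\rho+6\omega$. The total failure probability is at most $16e^{-s-4}<e^{-s}$. \qed

\subsection{Proof of Theorem \ref{th:minimax}.}

The upper bound is Theorem \ref{th:main} with $\m P$ the class of all distributions. To prove \eqref{eq:sc}, run an estimator with accuracy $\eps$ and failure probability $1/3$ on seven independent samples. Select the output with the smallest average loss on $C/\eps^2$ further observations. This gives accuracy $2\eps$ with failure probability at most $\delta_0$. Now apply Theorem \ref{th:main} and the bound $\bar\omega(\eta)\le\sqrt\eta$.

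The inequality $\m R(N,e^{-s})\ge\m R(N,\delta_0)$ is immediate. For the other lower bound, let $\eta=s/(8N)$. It suffices to consider $P$ with $\omega_P(\eta)>2\eta$. Take $2\eta<x<\omega_P(\eta)$ and $0<\alpha<x-2\eta$, and choose $\theta_0$ with $\m E_P(\theta_0)\le\alpha$. By \eqref{eq:omega}, there is $\theta$ such that $h=\ell(\theta_0,\cdot)-\ell(\theta,\cdot)$ and $\sigma=\sigma(\theta_0,\theta)$ satisfy $Ph+\sqrt\eta\,\sigma>x$. As $Ph\le\alpha$, we have $\sigma\ge2\sqrt\eta$.

The function $\varphi=\sqrt\eta\,(h-Ph)/\sigma$ is thus bounded by $1$ in absolute value. So $Q_\pm=(1\pm\varphi)P$ are probability measures, and $Q_+h>x$. For every $\vartheta\in\Theta$,
\[
\m E_{Q_+}(\vartheta)+\m E_{Q_-}(\vartheta)\ge2L(\vartheta)-L_{Q_+}(\theta)-L_{Q_-}(\theta_0)=2\big(L(\vartheta)-L(\theta_0)\big)+Q_+h>x-2\alpha.
\]
An estimator with accuracy $x/2-\alpha$ and failure probability $e^{-s}$ would therefore give a test between $Q_+^{\otimes N}$ and $Q_-^{\otimes N}$ whose error probabilities sum to at most $2e^{-s}$. The Hellinger affinity of $Q_+$ and $Q_-$ is $P\sqrt{1-\varphi^2}\ge1-\eta$. By Le Cam's inequality, that sum is at least
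\[
\tfrac12(1-\eta)^{2N}\ge\tfrac12e^{-s/2}>2e^{-s}.
\]
Hence $\m R(N,e^{-s})\ge x/2-\alpha$. Let $\alpha\downarrow0$ and $x\uparrow\omega_P(\eta)$. \qed

\subsection{Proof of Theorem \ref{th:sqrt}.}

(i) Define $F$ and $\nu$ as before, using the new multiplicities. Steps 3 and 4 are unchanged, so we only need to prove \eqref{eq:goal}. We use a conditioning argument of the kind found in \cite{RT}. Let $Y$ have distribution $\nu$, and put
\[
a_j=\E\,\mathrm{KL}\big(\mathrm{Law}(Y_{j+1}\mid Y_1,\ldots,Y_j)\,\big\|\,P_*\big),\qquad0\le j<M.
\]
By exchangeability and convexity, $a_j$ is nondecreasing. The chain rule gives $\sum_ja_j=\mathrm{KL}(\nu\|\Pi)\le K$, so $a_j\le2K/M$ for $j\le M/2$.

Let $r=400n$. The interval $[0,M/2]$ contains at least $M/(4r)$ consecutive intervals of length $r$. Hence there is $j\le M/2-r$ with $a_{j+r}-a_j\le8rK/M^2$. Let $Q_*$ be the conditional law of $Y_{j+1}$ given $Y_1,\ldots,Y_j$; it is also the conditional law of every later coordinate. By the chain rule,
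\[
\E\,\mathrm{KL}\big(\mathrm{Law}(Y_{j+1},\ldots,Y_{j+r}\mid Y_1,\ldots,Y_j)\,\big\|\,Q_*^{\otimes r}\big)=\sum_{i=0}^{r-1}(a_{j+i}-a_j)\le\frac{8r^2K}{M^2}.
\]
Since $N\ge Cn\sqrt s$, Pinsker's inequality shows that replacing $Y_{j+1},\ldots,Y_{j+r}$ by conditionally i.i.d. variables with law $Q_*$ changes probabilities by at most $0.01$.

Put $\chi^2=\chi^2(Q_*\|P_*)$. As $Q_*\le4P_*$, we have $\chi^2\le8\,\mathrm{KL}(Q_*\|P_*)$. Thus $\chi^2\le1600K/M\le1/4$ with probability at least $0.99$. On this event $Q_*(S)\ge1/4$, and $Q=Q_*(\cdot\mid S)$ satisfies $Q\le8P$. By Markov's inequality for the waiting time, $r$ draws from $Q_*$ contain at least $n$ points of $S$ with probability at least $0.99$. Let $\vartheta$ be the output of $\m A$ on the first $n$ of them. With conditional probability at least $0.49$, it is defined and $\m E_Q(\vartheta)\le\eps$. With $g$ as in \eqref{eq:g}, the Cauchy--Schwarz inequality then gives
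\[
\Delta(\vartheta)\le\eps+|Qg|\le\eps+4|Q_*g|\le\eps+4\chi\,\sigma(\vartheta,\theta_0).
\]
By \eqref{eq:basic}, $\vartheta$ is good.

It remains to compare this with an actual candidate. As in \eqref{eq:sizes}, its list has length at least $M/8\ge n$ with probability at least $0.99$. In that case $\m A$ receives a uniformly random ordered selection of $n$ entries of $Y$ that lie in $S$. By exchangeability, such a selection has the law of the first $n$ entries in $S$ of the sequence $Y_{j+1},\ldots,Y_M,Y_1,\ldots,Y_j$. Therefore $\nu F\ge0.99\cdot0.49-0.02>1/12$.

\medskip
(ii) We use Shamir's secret sharing scheme. Identify $\Theta=\{0,1\}^m$ with the field $\mathbb F$ of $2^m$ elements. For $y\in\mathbb F$ and $b\in\mathbb F^m$, let $P_{y,b}$ be the law of
\[
X=(i,\ y_i,\ u,\ yu+b_i),
\]
where $i\in\{1,\ldots,m\}$ and $u\in\mathbb F$ are independent and uniform, and $y_i$ is the $i$-th bit of $y$. The loss is the indicator that $\theta_i$ differs from the second entry of $X$. Then $\sigma^2(\theta,y)\le\m E_P(\theta)$, so $\omega_P(\eta)\le\eta/4$.

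Two distinct observations with the same index $i$ determine $y$, which has zero risk under every $Q\le8P_{y,b}$. The probability that $n$ i.i.d. indices are all different is largest for the uniform distribution, so it is at most $e^{-n(n-1)/(2m)}\le e^{-10}$. The probability that some two observations coincide is at most $\binom n2\cdot8/(m2^m)\le144\cdot2^{-m}$. These two bounds sum to less than $\delta_0$.

For the lower bound, draw $y$ and $b$ uniformly. For $N\le m/2$, all observed indices are different with probability at least $e^{-N^2/m}$. Conditionally on this, the pairs $(u,yu+b_i)$ are uniform and independent of $y$. The unobserved bits of $y$, of which there are at least $m/2$, are then uniform given the data. Any estimator gets at least half of them wrong with conditional probability at least $1/2$, in which case $\m E_P\ge1/4$. \qed

\subsection{Proof of Lemma \ref{lem:holdout}.}\label{sec:holdout}

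We may assume that $a>0$, since the case $a=0$ follows by taking a limit.

\medskip\noindent\emph{Step 1: $U$ is close to a fixed vector.}
Let $(T',U')$ be a conditionally independent copy of $(T,U)$ given $W$. By hypothesis, $|\ip W{U-U'}|\le a$ with probability at least $0.98$. Given $(T,U,T',U')$, the $W_i$ are independent gamma variables with shape $T_i+T_i'+1$ and rate $3$, so their variances are at least $1/9$. If $\|U-U'\|>12a$, Fact \ref{f:lc} bounds the conditional probability of $|\ip W{U-U'}|\le a$ by $6a/\|U-U'\|\le1/2$. Hence
\begin{equation}\label{eq:close}
\p(\|U-U'\|>12a)\le0.04.
\end{equation}

We next pass from $U'$ to an independent copy. Let $R=120a$. The Gaussian kernel is positive definite, so there is a map $\phi$ into a Hilbert space with
\[
\|\phi(u)-\phi(v)\|^2=1-e^{-\|u-v\|^2/R^2}.
\]
Put $\Phi=\phi(U)$ and $\var\,\Phi=\E\|\Phi-\E\Phi\|^2$. Lemma \ref{lem:pair}(i) in the appendix, applied to each coordinate of $\E[\Phi\mid T]$, gives $\var\,\E[\Phi\mid W]\le\frac12\var\,\Phi$. Together with \eqref{eq:close}, this yields
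\[
\var\,\Phi\le2\big(\var\,\Phi-\var\,\E[\Phi\mid W]\big)=\E\|\phi(U)-\phi(U')\|^2\le0.04+\frac{(12a)^2}{R^2}=0.05.
\]
For an independent copy $U''$ of $U$, we thus have $\E\|\phi(U)-\phi(U'')\|^2\le0.1$. Consequently, there is $u_0\in\m U$ such that $V=U-u_0$ satisfies
\begin{equation}\label{eq:V}
\p(\|V\|>R)\le\frac{0.1}{1-e^{-1}}\le0.16.
\end{equation}

\medskip\noindent\emph{Step 2: two weightings of the same vector.}
Define
\[
f(w)=\inf\{\ip w{u-u_0}:\ u\in\m U,\ \|u-u_0\|\le R\},\qquad\mu=\E f(W),\qquad b=20R.
\]
The function $f$ is concave and $R$-Lipschitz. By Fact \ref{f:poinc}, $\var f(W)\le4R^2$, so
\begin{equation}\label{eq:f}
\p(|f(W)-\mu|>b)\le0.01.
\end{equation}
Together with the hypothesis, this gives $\ip WV\le f(W)+a\le\mu+a+b$ with probability at least $0.98$. Given $(T,U)$, the $W_i$ are independent gamma variables with shape $T_i+1$ and mean $p(T_i)$, where $p(j)=(j+1)/2$. By Fact \ref{f:lc}, $\ip WV\ge\ip{p(T)}V$ with conditional probability at least $1/e$; here $p$ acts coordinatewise. Hence
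\begin{equation}\label{eq:p}
\p\big(\ip{p(T)}V>\mu+a+b\big)\le0.02e\le0.06.
\end{equation}

Now let $q(0)=5/16$ and $q(j)=\frac98p(j)$ for $j\ge1$. By Lemma \ref{lem:pair}(ii), $T$ can also be coupled with a vector $W^\circ$ that has the law of $W$ and satisfies $\E[W^\circ\mid T]=q(T)$. In this coupling the points with $T_i\ge1$ carry more weight. If $\|V\|\le R$, then by Jensen's inequality
\[
\ip{q(T)}V\ge f(q(T))\ge\E[f(W^\circ)\mid T].
\]
The right side has mean $\mu$ and variance at most $4R^2$. By \eqref{eq:V} and Chebyshev's inequality,
\begin{equation}\label{eq:q}
\p\big(\ip{q(T)}V<\mu-b\big)\le0.17.
\end{equation}
The vector $z=9p(T)-8q(T)$ has coordinates $z_i=2\cdot1\{T_i=0\}$. By \eqref{eq:p} and \eqref{eq:q}, with probability at least $0.77$,
\begin{equation}\label{eq:z}
\ip zV\le\mu+9a+17b.
\end{equation}

\medskip\noindent\emph{Step 3: the competitor.}
Let $v^*=u^*-u_0$. By the hypothesis, \eqref{eq:V} and \eqref{eq:f}, with probability at least $0.82$,
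\[
\ip W{v^*}\ge\ip WV-a\ge f(W)-a\ge\mu-a-b.
\]
Since $0.82>1-1/e$, Fact \ref{f:lc} forces $\sum_iv_i^*=\E\ip W{v^*}\ge\mu-a-b$. The $z_i$ are independent and uniform on $\{0,2\}$, so $\ip z{v^*}$ is symmetric about $\sum_iv_i^*$. Thus $\ip z{v^*}\ge\mu-a-b$ with probability at least $1/2$. Combining this with \eqref{eq:z}, we conclude that with probability at least $0.27$,
\[
2\sum_{i:\,T_i=0}(U_i-u_i^*)=\ip z{V-v^*}\le10a+18b\le Ca.
\]
This completes the proof. \qed

\appendix
\section{Auxiliary results.}

\subsection{Moment classes satisfy assumption \ref{ass:2}.}\label{sec:moment}

Let $P\m V\le v$. With probability at least $3/4$, we have $\sum_{i\le8N}\m V(Z_i)\le32Nv$. Fix such a sample and a set $I$ with $|I|\ge N/10$. By Markov's inequality, $\sum_IW_i\m V(Z_i)\le64Nv/\delta_0$ with probability at least $1-\delta_0/2$. By Chebyshev's inequality, $\sum_IW_i\ge N/20$ with probability at least $1-40/N$. The hypothesis of Theorem \ref{th:main} forces $N\ge1/c$, so $40/N\le\delta_0/2$. Hence $Q_I\m V\le1280v/\delta_0$ with probability at least $1-\delta_0$.

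\subsection{Proof of Proposition \ref{prop:fast}.}

We keep the notation of the proof of Theorem \ref{th:main}, except that $\rho=C_2(\eps+\eta)+\omega$. Let $\wt\Pi$ be the actual law of $Y$. Suppose that $\wt\Pi(F<0.1)>e^{-K}$, and let $\nu=\wt\Pi(\cdot\mid F<0.1)$, so that $\nu\le e^K\wt\Pi$.

The events \eqref{eq:sizes} again have probability at most $0.01$ each under $\nu$. Almost every $Y$ with $|I|\ge M/4$ is now admissible, so \eqref{eq:hold} holds with probability at least $0.24$. The function \eqref{eq:g} satisfies $|g|\le2$, $|\wt Pg|\le4\kappa$ and $\wt Pg^2\le\sigma^2+4\kappa$, and we have $\kappa M\le K$. Bernstein's inequality, without truncation, gives
\[
\sum_{i\in J}g(Y_i)\ge-C\big(\sigma\sqrt{MK}+K\big)
\]
outside an event of probability at most $0.01e^{-K}$ under $\wt\Pi$, and hence at most $0.01$ under $\nu$. As in Step 2, it follows that $\nu F\ge0.22$. This contradicts the definition of $\nu$.

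Thus $F(Y)\ge0.1$ with probability at least $1-e^{-K}$. In that case all candidates fail to be good with probability at most $0.9^B\le e^{-s-4}$. Step 4 applies without change. \qed

\subsection{A technical lemma.}

\begin{lemma}\label{lem:pair}
Let $(W,T)$ be as in Lemma \ref{lem:holdout}.
\begin{enumerate}
\item[(i)] For every square integrable $h$, we have $\var\,\E[h(T)\mid W]\le\frac12\var\,h(T)$.
\item[(ii)] Let $q(0)=5/16$ and $q(j)=9(j+1)/16$ for $j\ge1$. There is a coupling of $T$ with a vector $W^\circ$ distributed as $W$ such that $\E[W^\circ\mid T]=q(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the spectral gap of the Poisson--exponential Gibbs sampler \cite{DKS}; we recall the argument. Let $m=1$, and let $T'$ be a conditionally independent copy of $T$ given $W$. The operator $\m Kh(T)=\E[h(T')\mid T]$ is self-adjoint, and
\[
\E[T'(T'-1)\cdots(T'-j+1)\mid T]=\E[W^j\mid T]=2^{-j}(T+1)\cdots(T+j).
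\]
Hence the orthogonal polynomials of the geometric law are eigenfunctions of $\m K$, with eigenvalues $2^{-j}$, $j\ge0$. They are complete because this law has exponential tails. For general $m$ the operator is a tensor power, so its norm on centered functions is still $1/2$. It remains to note that $\var\,\E[h(T)\mid W]=\E[h(T)\,\m Kh(T)]$ for centered $h$.

(ii) By independence, it suffices to treat $m=1$. The function $q$ is strictly increasing, and $\E q(T)=\frac12\cdot\frac5{16}+\frac12\cdot\frac{27}{16}=1=\E W$. The integral of the quantile function of $W$ over $[1-x,1]$ equals $x(1-\log x)$, which is concave in $x$. The corresponding integral for $q(T)$ is linear between consecutive points $x=2^{-j}$. It equals $1$ at $j=0$ and $2^{-j}\cdot\frac9{16}(j+2)$ at $j\ge1$. By Fact \ref{f:strassen}, it is enough to check that
\[
\tfrac9{16}(j+2)\le1+j\log2\qquad(j\ge1).
\]
This holds for $j=1$ because $\log2>11/16$, and then for all $j$ because $\log2>9/16$.
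\end{proof}

\end{document}
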